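\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\down}{\mathord{\downarrow}}

\title[Pure minimal injective coresolutions]{An elementary approach to pure minimal injective coresolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
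Gottesman, Kl\'asz, Kleinau and Marczinzik recently proved that the minimal injective coresolution of a finite dimensional Auslander regular algebra is pure exactly when all simple and all indecomposable injective modules are perfect. Their argument rests on a purity criterion of Bj\"ork that is proved with spectral sequences. We give a short proof whose main step is a single dimension shift. It shows that purity amounts to the absence of non-zero maps from later to earlier terms of the coresolution. For distributive lattices, this reduces their classification by upward-linear posets to the pigeonhole principle. We also prove their conjecture that a finite lattice is distributive whenever its incidence algebra has a pure minimal injective coresolution.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite dimensional algebra over a field $K$. Many homological properties of $A$ are expressed through the minimal injective coresolution
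\[0\rightarrow A\rightarrow I^0\rightarrow I^1\rightarrow I^2\rightarrow\cdots\]
of the right regular module. One calls $A$ \emph{Iwanaga-Gorenstein} when it has finite selfinjective dimension on both sides, and \emph{Auslander-Gorenstein} when moreover $\pdim I^i\leq i$ for every $i$. If the global dimension is finite as well, $A$ is \emph{Auslander regular}. Iyama and Marczinzik \cite{IM} found that, among finite lattices, the distributive ones are precisely those with an Auslander regular incidence algebra.

The \emph{grade} of a module $M$ is the least $i$ with $\Ext^i_A(M,A)\neq0$, or $\infty$ if there is none. A module is \emph{perfect} if its grade equals its projective dimension. The following notion goes back to Ajitabh, Smith and Zhang \cite{ASZ,ASZ2}, who studied it for noetherian rings.

\begin{definition}
The minimal injective coresolution of an Iwanaga-Gorenstein algebra is \emph{pure} if, for each $i$, all non-zero submodules of $I^i$ have grade $i$.
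\end{definition}

Gottesman, Kl\'asz, Kleinau and Marczinzik took up the finite dimensional case in \cite{GKKM}. The purpose of this article is to give elementary proofs of their two main results, \cite[Theorems 1.2 and 1.3]{GKKM}:

\begin{theorem}[Theorem \ref{thm:main}]\label{intro:main}
For an Auslander regular algebra $A$, the following conditions are equivalent:
\begin{enumerate}
\item The minimal injective coresolution of $A$ is pure.
\item All simple and all indecomposable injective $A$-modules are perfect.
\end{enumerate}
\end{theorem}

A finite poset is \emph{upward-linear} if none of its elements has two distinct covers.

\begin{theorem}[Theorem \ref{thm:lattice}]\label{intro:lattice}
The incidence algebra of a finite distributive lattice $L$ has a pure minimal injective coresolution precisely when $L$ is isomorphic to the lattice of order ideals of an upward-linear poset.
\end{theorem}

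The difficulty is that purity concerns \emph{all} submodules of the $I^i$. In \cite{GKKM} these are controlled by Bj\"ork's description of pure modules in terms of double $\Ext$ groups \cite[Appendix IV, Proposition 2.6]{Bj}, which comes from a spectral sequence. Results of Kl\'asz, Marczinzik and Thomas \cite{KMT} then provide the passage to simple modules. The proof of Theorem \ref{intro:lattice} uses in addition Bj\"ork's formula for the grade of an extension and the grades of the simple modules computed in \cite{IM}.

We need none of these results. Their place is taken by the implication
\[\Hom_A(M,N)\neq0\quad\Longrightarrow\quad\grade M\leq\pdim N,\]
which follows from one dimension shift. It shows that the coresolution of an Auslander-Gorenstein algebra is pure if and only if $\Hom_A(I^i,I^j)=0$ for all $j<i$, and both theorems follow quickly.

The ingredients are not new. Over commutative rings the implication belongs to the classical theory of grade begun by Rees \cite{R}, see \cite[Theorem 16.9]{M}. For a simple module $M$ of finite grade it is \cite[Lemma 3.2]{KMT}, proved there with higher Auslander-Reiten translates, and Shen \cite[Section 3]{Sh} uses the dimension shift for simple modules. The link between maps to the $I^j$ and grades of submodules is standard in work on the Auslander condition, such as \cite{AR}, and the vanishing of maps that lower the degree is familiar from residual complexes, compare \cite{YZ}. Our observation is that the implication, applied with $M=I^i$ itself, makes Bj\"ork's theory unnecessary. For lattices we also use the resolutions of \cite[Theorem 3.2]{IM}, which we reprove.

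Finally, a separate short argument settles the conjecture stated in \cite[Section 3]{GKKM}. It shows that Theorem \ref{intro:lattice} holds for all finite lattices.

\begin{theorem}[Theorem \ref{thm:conjecture}]
If the incidence algebra of a finite lattice $L$ has a pure minimal injective coresolution, then $L$ is distributive.
\end{theorem}

\section{Preliminaries}

Throughout, $A$ is a finite dimensional algebra over an arbitrary field $K$, and ``module'' means finitely generated right module. We keep the notation $I^i$ from the introduction. The injective envelope of a simple module $S$ is denoted by $I(S)$; every indecomposable injective module has this form. Following Iyama \cite{I}, an Auslander regular algebra is \emph{right diagonal} if, for each $i$, all indecomposable summands of $I^i$ have projective dimension $i$. A general reference is \cite{ARS}. We recall two textbook facts.

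\begin{lemma}\label{lem:standard}
Let $S$ be a simple module.
\begin{enumerate}
\item $I(S)$ is a summand of $I^i$ if and only if $\Ext^i_A(S,A)\neq0$.
\item If $d=\pdim S$ is finite, then $\Ext_A^d(S,A)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The differentials of a minimal injective coresolution vanish on socles, so $\Ext^i_A(S,A)\cong\Hom_A(S,I^i)$.

(2) The functor $\Ext_A^d(S,-)$ is non-zero and right exact, and each module is a quotient of a free module.
\end{proof}

The rest of this section is needed only for lattices. Let $L$ be a finite lattice. Its incidence algebra $KL$ has an acyclic quiver and hence finite global dimension. We view a $KL$-module $N$ as a family of vector spaces $N_z$, for $z\in L$, with compatible maps $N_z\rightarrow N_{z'}$ for $z\leq z'$. For a convex subset $Z\subseteq L$, let $K[Z]$ be the module that is $K$ on $Z$ and zero elsewhere, with identity maps inside $Z$. The simple, indecomposable projective and indecomposable injective modules are
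\[S(x)=K[\{x\}],\qquad P(x)=K[\{z\mid z\geq x\}],\qquad I(x)=K[\{z\mid z\leq x\}],\]
and $\Hom_{KL}(N,I(x))$ is the dual space of $N_x$. We write $\cov(x)$ for the set of elements covering $x$.

For a subset $T$ of a finite poset $\Pcal$, we denote its upward and downward closures by $\up T$ and $\down T$. The order ideals of $\Pcal$, that is, its downward closed subsets, form a distributive lattice $\Ocal(\Pcal)$ under inclusion. Birkhoff's theorem says that each finite distributive lattice is isomorphic to some $\Ocal(\Pcal)$, see \cite[Chapter 3]{Sta}.

\section{Pure coresolutions and perfect modules}

We begin with the dimension shift.

\begin{lemma}\label{lem:shift}
If $\Hom_A(M,N)\neq0$, then $\grade M\leq\pdim N$.
\end{lemma}

\begin{proof}
Suppose that $n=\pdim N<\grade M$. Then $\Ext^k_A(M,Q)=0$ for every projective module $Q$ and every $k\leq n$. Hence the connecting maps along a minimal projective resolution of $N$ are injective:
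\[\Hom_A(M,N)\hookrightarrow\Ext^1_A(M,\Omega N)\hookrightarrow\cdots\hookrightarrow\Ext_A^{n+1}(M,\Omega^{n+1}N).\]
The syzygy $\Omega^{n+1}N$ is zero, so $\Hom_A(M,N)=0$.
\end{proof}

\begin{proposition}\label{prop:criterion}
For an Auslander-Gorenstein algebra $A$, the following conditions are equivalent:
\begin{enumerate}
\item The minimal injective coresolution of $A$ is pure.
\item $\grade I^i\geq i$ for all $i$.
\item $\Hom_A(I^i,I^j)=0$ for all $j<i$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(1)\Rightarrow(2)$ holds by definition.

$(2)\Rightarrow(3)$: We have $\pdim I^j\leq j<i\leq\grade I^i$, so Lemma \ref{lem:shift} applies.

$(3)\Rightarrow(1)$: Let $0\neq X\subseteq I^i$. For $j<i$, every map $X\rightarrow I^j$ extends to $I^i$ and is therefore zero. Thus $\Ext_A^j(X,A)$, a subquotient of $\Hom_A(X,I^j)$, vanishes, and $\grade X\geq i$. Lemma \ref{lem:shift} applied to the inclusion gives $\grade X\leq\pdim I^i\leq i$.
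\end{proof}

This is all that the first main result requires.

\begin{theorem}\label{thm:main}
The minimal injective coresolution of an Auslander regular algebra $A$ is pure if and only if $S$ and $I(S)$ are perfect for every simple module $S$.
\end{theorem}

\begin{proof}
Assume purity, and let $S$ be simple of projective dimension $d$. By Lemma \ref{lem:standard}, $I(S)$ is a summand of $I^d$. So $S$ and $I(S)$ both have grade $d$, and
\[d=\grade I(S)\leq\pdim I(S)\leq\pdim I^d\leq d.\]
Hence both modules are perfect.

Conversely, assume that all $S$ and $I(S)$ are perfect. If $I(S)$ is a summand of $I^i$, then $\Ext^i_A(S,A)\neq0$. Together with Lemma \ref{lem:shift} for the inclusion $S\subseteq I(S)$, this gives
\[i\leq\pdim S=\grade S\leq\pdim I(S)=\grade I(S).\]
Thus $\grade I^i\geq i$, and the coresolution is pure by Proposition \ref{prop:criterion}.
\end{proof}

Two further forms of the theorem appear as \cite[Theorem 3.5 and Corollary 3.6]{GKKM}. The same proof yields both.

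\begin{corollary}
For an algebra $A$ of finite global dimension, the following conditions are equivalent:
\begin{enumerate}
\item $A$ is Auslander regular and its minimal injective coresolution is pure.
\item $\grade S=\pdim S=\grade I(S)=\pdim I(S)$ for every simple module $S$.
\item $A$ is right diagonal Auslander regular and all its indecomposable injective modules are perfect.
\end{enumerate}
\end{corollary}

\begin{proof}
The first half of the preceding proof shows $(1)\Rightarrow(2)$. Assume (2), and let $I(S)$ be a summand of $I^i$. Then $\grade S\leq i\leq\pdim S$ by Lemma \ref{lem:standard}, so $\pdim I(S)=i$. This gives (3). Finally, (3) implies $\grade I^i\geq i$ for all $i$, and (1) follows from Proposition \ref{prop:criterion}.
\end{proof}

\section{Classification of distributive lattices with a pure coresolution}

In this section $\Pcal$ is a finite poset, $L=\Ocal(\Pcal)$ and $A=KL$. Both $T\mapsto\down T$ and $T\mapsto\Pcal\setminus\up T$ are bijections from the antichains of $\Pcal$ to $L$. We may therefore label the indecomposable projective and injective modules by antichains:
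\begin{align*}
P_T&=P(\down T)=K[\{z\in L\mid T\subseteq z\}],\\
I_T&=I(\Pcal\setminus\up T)=K[\{z\in L\mid T\cap z=\emptyset\}].
\end{align*}
Note that $P_\emptyset=I_\emptyset=K[L]$. Since $I_T$ is non-zero at $\Pcal\setminus\up U$ exactly when $T\subseteq\up U$, we have
\begin{equation}\label{eq:hom}
\Hom_A(I_T,I_U)\neq0\quad\Longleftrightarrow\quad T\subseteq\up U.
\end{equation}
The next lemma and the two complexes in its proof are due to Iyama and Marczinzik \cite[Theorem 3.2]{IM}.

\begin{lemma}\label{lem:resolutions}
We have $\pdim I_T=|T|$, and the indecomposable summands of $I^i$ are exactly the $I_T$ with $|T|=i$. In particular, $A$ is Auslander regular.
\end{lemma}

\begin{proof}
Fix an antichain $T$ and number its elements. Put
\[Q_r=\bigoplus_{U\subseteq T,\ |U|=r}P_U\qquad\text{and}\qquad J^r=\bigoplus_{U\subseteq T,\ |U|=r}I_U.\]
With the usual simplicial signs, the inclusions $P_{U\cup\{p\}}\rightarrow P_U$ and the projections $I_U\rightarrow I_{U\cup\{p\}}$ make these into complexes $Q_\bullet$ and $J^\bullet$.

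At $z\in L$, the complex $Q_\bullet$ is the augmented chain complex of the simplex with vertex set $T\cap z$, and $J^\bullet$ is the augmented cochain complex of the simplex with vertex set $T\setminus z$. Such a complex is exact unless the vertex set is empty, in which case it is just $K$ in degree $r=0$. So the only homology of $Q_\bullet$ is the quotient $I_T$ of $Q_0=K[L]$, and the only cohomology of $J^\bullet$ is the submodule $P_T$ of $J^0=K[L]$.

Thus $Q_\bullet$ is a projective resolution of $I_T$ and $J^\bullet$ is an injective coresolution of $P_T$. Both are minimal, because no indecomposable summand occurs in two different degrees. The claims follow, since $A=\bigoplus_T P_T$.
\end{proof}

We now obtain the classification, including all the conditions of \cite[Theorem 5.4]{GKKM}. By Birkhoff's theorem it implies Theorem \ref{intro:lattice}.

\begin{theorem}\label{thm:lattice}
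For $L=\Ocal(\Pcal)$, the following conditions are equivalent:
\begin{enumerate}
\item The minimal injective coresolution of $KL$ is pure.
\item Each indecomposable injective $KL$-module is perfect.
\item $|T|\leq|U|$ for all antichains $T,U$ of $\Pcal$ with $T\subseteq\up U$.
\item $\Pcal$ is upward-linear.
\item $|\cov(b)|\leq|\cov(a)|$ whenever $b$ covers $a$ in $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:resolutions} and \eqref{eq:hom}, conditions (1), (2) and (3) are the three conditions of Proposition \ref{prop:criterion}.

$(3)\Rightarrow(4)$: Take $U=\{p\}$ and let $T$ be the set of covers of $p$.

$(4)\Rightarrow(3)$: The elements above any given element form a chain. So $\up U$ is a union of $|U|$ chains, and the antichain $T$ meets each of them at most once.

$(3)\Leftrightarrow(5)$: Write $a=\Pcal\setminus\up U$ and $b=\Pcal\setminus\up T$. Then $a\leq b$ if and only if $T\subseteq\up U$. The covers of an order ideal arise by adding one minimal element of its complement, so $|\cov(a)|=|U|$ and $|\cov(b)|=|T|$. Hence (3) says that $|\cov(-)|$ is order-reversing, which can be tested on cover relations.
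\end{proof}

\begin{example}
Let $\Pcal$ consist of an element $p$ and two covers $q,r$ of $p$. The surjection $I_{\{q,r\}}\rightarrow I_{\{p\}}$ gives a non-zero map $I^2\rightarrow I^1$. This one map shows that the coresolution is not pure for the five-element lattice $\Ocal(\Pcal)$.
\end{example}

\section{On non-distributive lattices}

Proposition \ref{prop:criterion} assumes the Auslander-Gorenstein condition. For the incidence algebra of a lattice this condition already forces distributivity, by \cite{IM}; a short proof was recently given in \cite[Theorem 3.5]{KKMM}. For the remaining lattices we therefore exhibit a submodule of the wrong grade directly. The construction extends the treatment of the pentagon in \cite[Example 3.11]{GKKM}.

\begin{theorem}\label{thm:conjecture}
Let $L$ be a finite lattice that is not distributive, and let $A=KL$. Then $I^1$ has a non-zero submodule $X$ with $\Ext^1_A(X,A)=0$. In particular, the minimal injective coresolution of $A$ is not pure.
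\end{theorem}

\begin{proof}
The indecomposable injective module $K[L]$ is the injective envelope of every $P(y)$, with cokernel
\[C_y=K[\{z\mid z\not\geq y\}].\]
So each $C_y$ embeds into $I^1$, and $\Ext^1_A(X,P(y))$ is a quotient of $\Hom_A(X,C_y)$ for every module $X$. It suffices to find $0\neq X\subseteq I^1$ with $\Hom_A(X,C_y)=0$ for all $y$.

As $L$ is not distributive, there are $r,s,t\in L$ with
\[r\vee(s\wedge t)<(r\vee s)\wedge(r\vee t)=:w.\]
Put $a=s\wedge t$, and choose a maximal element $x$ of $\{z\mid z\not\geq w\}$ with $x\geq r\vee a$. Then $s\not\leq x$, since otherwise $w\leq r\vee s\leq x$. Likewise $t\not\leq x$. By maximality, $S(x)$ is a submodule of $C_w$, so $I(x)$ is a summand of $I^1$. We take
\[X=K[\{z\mid a\leq z\leq x\}]\subseteq I(x).\]

Suppose that $f\colon X\rightarrow C_y$ is non-zero. Since $X_a$ generates $X$, we have $f_a\neq0$, and so $s\wedge t=a\not\geq y$. By symmetry we may assume that $s\not\geq y$. The structure map $(C_y)_a\rightarrow(C_y)_s$ is then the identity of $K$, so its composite with $f_a$ is non-zero. But this composite factors through $X_s=0$, a contradiction.
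\end{proof}

This argument is specific to lattices. It does not decide whether purity forces an arbitrary algebra of finite global dimension to be Auslander regular, as asked in \cite[Question 3.10]{GKKM}.

\end{document}
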